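\documentclass[preprint,number,compress]{elsarticle}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcS}{\mathcal S}

\newtheorem{prop}{Proposition}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{Quantum Closure by a Change of Variables: the Case of Quadratic Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In variational terms, multidimensional consistency is expressed by the closure of a
Lagrangian multiform. King and Nijhoff found a quantum version of closure for the
linearised lattice Korteweg--de Vries equation and its oscillator reduction: the
propagators do not depend on the time-path, or on the surface, that carries the action.
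Their proofs evaluate Gaussian integrals for a list of local deformations. We replace
each list by one translation of the integration variables. For the oscillator the
translation is given by the lattice equation itself, and yields path independence with
the exact normalisation. On surfaces, a one-line identity expresses the propagator as a
boundary sum. This accounts for all the elementary moves together, and also compares
surfaces that no moves connect. We treat the two uniqueness statements as well, and show
by examples that the statements about surfaces need hypotheses which were not explicit
in the original.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Integrable difference equations typically belong to families whose members can be
imposed together on a lattice of any dimension \cite{HJN}. Lobb and Nijhoff \cite{LN09}
gave this multidimensional consistency a variational meaning: the Lagrangian is a
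difference form which is closed on solutions, so that the classical action is insensitive
to deformations of the underlying surface. The corresponding Euler--Lagrange equations
were studied in \cite{LN18,BPS}, and quadratic Lagrangians by Bobenko and Suris
\cite{BS}.

The step to path integrals was taken by King and Nijhoff \cite{KN}, cf.\ also
\cite{King}. Their main result is a quantum closure property for quadratic Lagrangians.
The multi-time propagator of the discrete harmonic oscillator is independent of the
time-path, and the propagator of the linearised lattice Korteweg--de Vries (KdV)
equation is, up to normalisation, unchanged by deformations of the surface. The first
statement rests on separate Gaussian calculations for a corner, three sides of a square
and a loop. The second rests on calculations for four moves across a cube, several of
them with singular matrices. Each is completed by a deformation argument. Later work
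includes continuous 1-forms, where Kongkoom and Yoo-Kong \cite{KY} relate path
independence to the commutativity of the evolution operators, and a vertex-algebra
treatment of the KdV hierarchy \cite{Yan}. Surface independence is also close to Baxter's
$Z$-invariance \cite{Bax}, which Kels \cite{Kels} extended to surfaces in
$\mathbb Z^3$, again by local moves.

Here we derive the two closure statements from two classical identities,
(\ref{eq:twostep}) and (\ref{eq:key}) below, with no deformation argument. For the
oscillator another short route is available: one can identify each time step with a
function of the oscillator Hamiltonian, as recorded in \cite{KN}. That route needs
Mehler's formula or an equivalent operator identity, whereas (\ref{eq:twostep}) comes
from completing a square, and holds for real and imaginary frequencies alike.

The devices we use are old. Translation by a classical solution is Feynman's method for
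quadratic actions \cite{FH}. Proving that two kernels commute by a substitution in the
intermediate variable is familiar from $Q$-operators, cf.\ \cite{PG}. Surface
independence of the classical quadratic action is in \cite{BS}, and the telescoping sum
in (\ref{eq:key}) is a bilinear version of a null Lagrangian used by Vermeeren
\cite{Ver}.

Our Propositions 1--4 correspond to those with the same numbers in the 2017 preprint of
\cite{KN}. The first two are recovered in full. For the third we recover invariance under
every move of \cite{KN}, and prove two global statements besides. Read without any
restriction on the boundary, however, the third is false. The fourth also needs a further
hypothesis. We give counterexamples and prove corrected statements.

Section~\ref{sec:lattice} contains what we need of the classical lattice equation.
Section~\ref{sec:osc}, which can be read on its own, treats the oscillator, and
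section~\ref{sec:surf} treats surfaces. We close with some remarks in
section~\ref{sec:disc}. The appendices contain two calculations that go beyond the
closure results of \cite{KN}.

\section{The Linear Lattice Equation}
\label{sec:lattice}

Let $u$ be a real field on $\mathbb Z^D$, $D\ge3$, and write $u=u(\bn)$,
$u_i=u(\bn+\be_i)$, and so on. The lattice parameters $p_i$ are real, distinct and
non-zero. The linearised lattice KdV equation and its Lagrangian are
\begin{equation}
 u-u_{ij}=s_{ij}(u_i-u_j)\ ,\qquad
 \mcL_{ij}(u)=u(u_i-u_j)-\tfrac12 s_{ij}(u_i-u_j)^2\ ,\qquad
 s_{ij}=\frac{p_i+p_j}{p_i-p_j}\ .
\label{eq:kdv}
\end{equation}
From $(s_{ij}+1)/(s_{ij}-1)=p_i/p_j$ we have, for distinct $i,j,k$,
\begin{equation}
 s_{ij}\ne s_{ik}\ ,\qquad s_{ij}s_{jk}+s_{jk}s_{ki}+s_{ki}s_{ij}=-1\ .
\label{eq:s}
\end{equation}

A \emph{surface} $\sigma$ is a finite sum of oriented plaquettes, and its action
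$\mcS_\sigma$ is the corresponding sum of Lagrangians. An edge $\lambda$ runs from its
\emph{foot} $\lambda^-=\bn$ to $\lambda^+=\bn+\be_i$. We write the oriented boundary as
$\partial\sigma=\sum_\lambda\epsilon_\lambda\lambda$.

\subsection{The first variation}

Put $|\bn|=n_1+\dots+n_D$. We call a field $\phi$ \emph{classical} on a set of plaquettes
if there is a function $h$ such that, on each of them,
\begin{equation}
 \phi-\phi_{ij}-s_{ij}(\phi_i-\phi_j)=h(|\bn|)\ .
\label{eq:classical}
\end{equation}
This is the lattice equation with a constant of integration, cf.\ \cite{LN18}. Set
$\psi(\bn)=\phi(\bn)+h(|\bn|-2)$, so that $\psi=\phi$ for solutions of (\ref{eq:kdv}).
The variation of $\mcL_{ij}$ at $\phi$, in the direction of an arbitrary field $v$, is
\begin{equation}
 v(\phi_i-\phi_j)+\big(\phi-s_{ij}(\phi_i-\phi_j)\big)(v_i-v_j)
 \;=\;v\,\psi_i+v_i\,\psi_{ij}-v_j\,\psi_{ij}-v\,\psi_j\ .
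\label{eq:key}
\end{equation}
The right-hand side is the oriented sum of $v(\lambda^-)\psi(\lambda^+)$ around the
plaquette. When we sum over $\sigma$ the interior edges cancel, leaving
\begin{equation}
 \langle\phi,v\rangle_\sigma:=\frac{\ud}{\ud t}\mcS_\sigma[\phi+tv]\Big|_{t=0}
 =\sum_\lambda\epsilon_\lambda\,v(\lambda^-)\,\psi(\lambda^+)\ .
\label{eq:stokes}
\end{equation}
As the action is quadratic, $\langle\cdot,\cdot\rangle_\sigma$ is a symmetric bilinear
form and $\langle\phi,\phi\rangle_\sigma=2\mcS_\sigma[\phi]$.

\subsection{Classical fields on a cube}

Take any numbers $\phi,\phi_1,\phi_2,\phi_3,\phi_{123},w$ and put
$\phi_{ij}=w-s_{ij}(\phi_i-\phi_j)$. Then (\ref{eq:classical}) holds on the three lower
faces of the unit cube, with $h(0)=\phi-w$. It also holds on the three upper faces,
because (\ref{eq:s}) gives the totally symmetric expression
\[
 \phi_3-s_{12}(\phi_{31}-\phi_{23})
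 =s_{12}s_{13}\,\phi_1+s_{21}s_{23}\,\phi_2+s_{31}s_{32}\,\phi_3\ .
\]
Hence a classical field on the cube can be given arbitrary values at either of
\begin{equation}
 (\phi,\phi_1,\phi_2,\phi_3,\phi_{12},\phi_{123})\qquad\text{or}\qquad
 (\phi,\phi_2,\phi_3,\phi_{12},\phi_{31},\phi_{123})\ .
\label{eq:free}
\end{equation}
In the first case we solve for $w$. In the second we solve for $w$ and $\phi_1$, using
$s_{12}\ne s_{13}$.

\section{The Quantum Oscillator}
\label{sec:osc}

A periodic reduction of (\ref{eq:kdv}) leads in \cite{KN} to an oscillator with two
discrete times. The components of its Lagrangian 1-form, there called $\mcL_b$ and
$\mcL_a$, are $\mcL_q$ and $\mcL_r$, where
\begin{equation}
 \mcL_q(x,y)=\frac{P+q^2}{q}\,xy+\frac{P-q^2}{2q}\,(x^2+y^2)
 =\frac{P}{2q}(x+y)^2-\frac q2(x-y)^2\ .
\label{eq:osc}
\end{equation}
The parameters are real, and $q$, $r$, $P+q^2$, $P+r^2$ are non-zero. One step in the
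first time acts on $L^2(\mathbb R)$ by
\begin{equation}
 (U_q\Psi)(y)=\mcN_q\int e^{\ui\mcL_q(x,y)/\hbar}\,\Psi(x)\,\ud x\ ,\qquad
 \mcN_q=\left(\frac{\ui(P+q^2)}{2\pi\hbar q}\right)^{1/2} ,
\label{eq:U}
\end{equation}
and one step in the second by $U_r$. Each is a normalised Fourier transform placed
between two multiplications by phases, and so is unitary.

Let $\Gamma$ be a path in the time lattice, with backward steps and self-intersections
allowed. Its propagator $K_\Gamma$ is obtained by multiplying the kernels of the steps
and integrating over one variable for each intermediate visit to a site. A backward step
carries the opposite Lagrangian and the conjugate normalisation, so its kernel is that of
$U^\dagger=U^{-1}$. Thus $K_\Gamma$ is the kernel of the product of the $U_q^{\pm1}$ and
$U_r^{\pm1}$ taken along $\Gamma$.

\subsection{Path independence}

Suppose $q+r\ne0$, and put $\xi=y-(qx+rz)/(q+r)$. Completing squares in $y$ gives
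\begin{align*}
 q(x-y)^2+r(y-z)^2&=(q+r)\,\xi^2+\frac{qr}{q+r}(x-z)^2\ ,\\
 \frac{(x+y)^2}{q}+\frac{(y+z)^2}{r}&=\frac{q+r}{qr}\,(\xi+x+z)^2+\frac{(x-z)^2}{q+r}\ .
\end{align*}
The two-step action is therefore
\begin{equation}
 \mcL_q(x,y)+\mcL_r(y,z)
 =\frac{P(q+r)}{2qr}(\xi+x+z)^2-\frac{q+r}{2}\,\xi^2+\frac{P-qr}{2(q+r)}(x-z)^2\ ,
\label{eq:twostep}
\end{equation}
and as a function of $x,\xi,z$ this is \emph{symmetric in $q$ and $r$}.

\begin{prop}
\label{prop:path}
For every time-path $\Gamma$ from $(0,0)$ to $(N,M)$, the propagator $K_\Gamma$ is the
kernel of $U_q^NU_r^M$. In particular it depends only on the end points.
\end{prop}

\begin{pf}
The kernel of $U_rU_q$ is
$\mcN_q\mcN_r\int e^{\ui(\mcL_q(x,y)+\mcL_r(y,z))/\hbar}\,\ud y$. If $q+r\ne0$, translate
the integration variable from $y$ to $\xi$.\footnote{The integral is the distributional
limit obtained by inserting $e^{-\varepsilon y^2}$ between the two operators. For
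$P\ne qr$ it is a convergent Fresnel integral, which is translation invariant. For $P=qr$
it is a multiple of $\delta(x+z)$, and the translation contributes a phase equal to $1$
on $x+z=0$.} By (\ref{eq:twostep}) the result is symmetric in $q$ and $r$, so
$U_rU_q=U_qU_r$. If $q+r=0$, then $\mcL_r=-\mcL_q$ and $U_r$ is a multiple of $U_q^{-1}$,
so the operators again commute. Any product of their powers can now be reordered.
\qed
\end{pf}

The two routes around a square have intermediate values $y$ and $y'$. These correspond to
the same $\xi$ exactly when $(q+r)(y-y')=(q-r)(x-z)$. The change of variables that matches
the two integrands is thus the lattice equation (\ref{eq:kdv}).

\subsection{Uniqueness}

The general quadratic Lagrangian for an oscillator with parameter $a$ is
\begin{equation}
 \mcL(x,y)=\alpha\big(xy+\tfrac12a(x^2+y^2)\big)+\tfrac12f(y^2-x^2)\ ,\qquad\alpha\ne0\ .
\label{eq:genosc}
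\end{equation}
Let $U$ be the unitary operator built from it as in (\ref{eq:U}). Differentiation of the
kernel shows that conjugation by $U$ acts on position and momentum as the linear map
$(x,X)\mapsto(y,Y)$ defined by $X=-\partial_x\mcL$, $Y=\partial_y\mcL$. The matrix of
this map is
\begin{equation}
 -a\,I+\frac1\alpha
 \begin{pmatrix} f&-1\\ \alpha^2(1-a^2)+f^2&-f\end{pmatrix}.
\label{eq:M}
\end{equation}

\begin{prop}
Take two Lagrangians (\ref{eq:genosc}), with coefficients $(\alpha,a,f)$ and
$(\beta,b,f')$, where $a^2,b^2\ne1$. Their propagator is path independent if and only if
\begin{equation}
 f=f'\ ,\qquad\alpha^2(1-a^2)=\beta^2(1-b^2)\ .
\label{eq:cond}
\end{equation}
They are then of the form $\mcL_r$ and $\mcL_q$, up to a common factor $\gamma$ and the
common term in $f$.
\end{prop}

\begin{pf}
If the two operators commute, even up to a constant, then so do the matrices
(\ref{eq:M}). Non-zero traceless $2\times2$ matrices commute only if they are
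proportional. The two displayed in (\ref{eq:M}) share the entry $-1$, so they are equal,
which is (\ref{eq:cond}).

Given (\ref{eq:cond}), choose $P$ with the common sign of $1-a^2$ and $1-b^2$, and solve
$a=(P-r^2)/(P+r^2)$, $b=(P-q^2)/(P+q^2)$ for real $q,r$. With a suitable sign of $r$,
(\ref{eq:cond}) says that $\alpha=\gamma(P+r^2)/r$ and $\beta=\gamma(P+q^2)/q$ for some
$\gamma$. The terms in $f$ telescope along any path, and $\gamma$ rescales $\hbar$, so
Proposition~\ref{prop:path} applies. \qed
\end{pf}

\section{Quantisation on Surfaces}
\label{sec:surf}

Fix the values $b$ of the field on a finite set of sites $B$, and integrate over its
values $y$ at the remaining sites of $\sigma$. We require that $B$ \emph{contain the foot
of every boundary edge}. The usual choice is the set of all boundary sites. We may also
leave out the \emph{peaks}, meaning the boundary sites that are not such feet, and two of
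the moves in \cite{KN} do so.

As in \cite{KN}, the propagator is taken up to a constant, which may include infinite
volume factors. We remove that constant by setting
\begin{equation}
 K_\sigma(b)=\lim_{\varepsilon\downarrow0}\frac{Z_\varepsilon(b)}{Z_\varepsilon(0)}\ ,
 \qquad
 Z_\varepsilon(b)=\int e^{\ui\mcS_\sigma(b,y)/\hbar-\varepsilon|y|^2}\,\ud y\ .
\label{eq:K}
\end{equation}
After a rotation of $y$, the action is
$\mcS_\sigma(b,0)+\sum_k(\frac12\mu_ky_k^2+\beta_ky_k)$, with $\beta_k$ linear in $b$. The
$k$th variable contributes $\exp[-\beta_k^2/(4\varepsilon\hbar^2-2\ui\hbar\mu_k)]$ to the
ratio. If $\mu_k\ne0$ this tends to $e^{-\ui\beta_k^2/2\hbar\mu_k}$. If $\mu_k=0$ it tends
to $1$ when $\beta_k=0$, and to $0$ otherwise. So, for any quadratic action,
\begin{equation}
 K_\sigma(b)=
 \begin{cases}
  e^{\ui\mcS_\sigma(b,y_*)/\hbar}&\text{if $\mcS_\sigma(b,\cdot)$ has a stationary point $y_*$,}\\
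  0&\text{if it has none.}
 \end{cases}
\label{eq:gauss}
\end{equation}
When the first case holds only on a proper subspace of data, the unnormalised propagator
is $K_\sigma$ times a delta function of that subspace. In every case, then, equality of
the functions (\ref{eq:K}) means equality of propagators up to normalisation.

\subsection{Surface independence}

Let $\phi$ be classical on $\sigma$. The right-hand side of (\ref{eq:stokes}) vanishes
whenever $v=0$ on $B$, so $\phi$ is a stationary point. Taking $v=\phi$ gives its action.
By (\ref{eq:gauss}),
\begin{equation}
 K_\sigma(\phi|_B)=\exp\Big(\frac{\ui}{2\hbar}
 \sum_\lambda\epsilon_\lambda\,\phi(\lambda^-)\,\psi(\lambda^+)\Big)\ ,
\label{eq:main}
\end{equation}
an expression in which only $\partial\sigma$ appears.

The four moves of \cite{KN} are listed in table~\ref{tab:moves}, where $1,2,3$ stand for
any three directions. Each replaces some faces $\sigma$ of a cube by the remaining faces
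$\sigma'$. Thus $\partial\sigma'=\partial\sigma$ and $\mcS_{\sigma'}=\mcS_\sigma+H$, where
\begin{equation}
 H=\sum_{\rm cyclic}\big(\mcL_{12}(u_3)-\mcL_{12}(u)\big)\ .
\label{eq:H}
\end{equation}

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
move & $\mcS_\sigma$ & fixed variables\\ \hline
pop-up & $\mcL_{12}(u)$ & $u,u_1,u_2,u_{12}$\\
(a) & $\mcL_{12}(u)+\mcL_{23}(u)+\mcL_{31}(u)$ & $u_1,u_2,u_3$\\
(b) & $\mcL_{12}(u)+\mcL_{31}(u)-\mcL_{23}(u_1)$ & $u,u_2,u_3,u_{12},u_{31},u_{123}$\\
(c) & $\mcL_{12}(u)+\mcL_{23}(u)+\mcL_{31}(u)-\mcL_{23}(u_1)$ & $u_2,u_3,u_{12},u_{31}$
\end{tabular}
\caption{The moves of \cite{KN}. The other variables on the cube are integrated.}
\label{tab:moves}
\end{table}

\begin{prop}
\label{prop:surface}
For the Lagrangian (\ref{eq:kdv}) the following hold.
\begin{enumerate}
\item[(i)] Any two surfaces with the same boundary have the same propagator, namely
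(\ref{eq:main}), on all data that extend to a field which is classical on both.
\item[(ii)] Each of the four moves preserves the propagator, for all data. It does so
inside any larger surface, provided that the variables integrated in the move do not
occur in the rest of the action.
\item[(iii)] Suppose that $p_i+p_j\ne0$ for all $i,j$. Let the boundary consist of two
increasing lattice paths that meet only at their common end points (a rectangle, for
instance), with all boundary values fixed. Then all surfaces with this boundary, of
whatever topology, have the same propagator, for all data.
\end{enumerate}
\end{prop}

\begin{pf}
Part (i) is (\ref{eq:main}).

In each row of the table the fixed sites include the feet of the boundary edges, and they
lie in one of the two lists (\ref{eq:free}). So all data extend to a classical field on
the cube, and (i) applies. Choose this extension $(b,y_b)$ linearly in $b$. Then
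$\mcS_\sigma(b,y_b+y)=W(b)+\mcS_\sigma(0,y)$, and likewise for $\sigma'$ with the same
$W$. In a larger surface the last term is decoupled from all other variables, so it
affects neither the existence of a stationary point nor the stationary value. By
(\ref{eq:gauss}) this proves (ii).

For (iii), a dimension count in \ref{app:stair} shows that any data either extend to a
classical field on $\mathbb Z^D$, or admit a stationary point on no surface with this
boundary. In the first case (i) applies, and in the second every propagator vanishes.
\qed
\end{pf}

\subsection{The role of the boundary}
\label{sec:counter}

Part (ii) is what the calculations of \cite{KN} establish. Its proviso is needed if the
integrals of a move are to be performed separately from the rest of the surface. The
conclusion drawn there, that the propagator depends only on the boundary and the values
on it, fails for general boundaries and data.

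Indeed, the two surfaces of move (c) are discs bounded by the hexagon
$u_2,u_{12},u_{123},u_{31},u_3,u_{23}$. Fix all six values, with $u_{23}=t$ and the others
zero. The action $\mcS_\sigma$ does not contain $u_{23}$, while
$\mcS_{\sigma'}=\mcL_{12}(u_3)+\mcL_{31}(u_2)$ has no interior variable. Hence
\begin{equation}
 K_\sigma=1\ ,\qquad K_{\sigma'}=e^{-\ui(s_{12}-s_{13})t^2/2\hbar}\ ,
\end{equation}
and by (\ref{eq:s}) no constant reconciles the two.

A convention of always integrating over the peaks does not remove the difficulty. Attach
to both discs the plaquette carrying $\mcL_{23}(u_3)$. Then $u_{23}$ is no longer a peak,
and the peak variables $u_{123}$ and $u_{233}$ occur in neither action. Both propagators
acquire the same factor, so they still differ.

This hexagon has two peaks. The boundaries in (iii) are exactly the simple closed curves
with one.

\subsection{Uniqueness}

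Following \cite{KN}, consider the three-point Lagrangians
\begin{equation}
 \mcL_{ij}=\tfrac12a_{ij}u^2+\tfrac12b_{ij}u_i^2-\tfrac12b_{ji}u_j^2
 +c_{ij}uu_i-c_{ji}uu_j+d_{ij}u_iu_j\ ,
\label{eq:gen}
\end{equation}
with $a_{ij}$ and $d_{ij}$ antisymmetric. We assume $c_{ij}\ne0$. As in \cite{KN}, delta
functions are excluded: a move \emph{holds} if its two propagators are equal and nowhere
zero.

In every move, each integrated variable occurs in at most one of the two actions. By
(\ref{eq:gauss}), a move therefore holds exactly when, for all data, the cube sum $H$ has
a stationary point in the integrated variables at which it vanishes. In
\ref{app:unique} we show that move (b), in all directions, forces $c_{ij}=c_i$ and
\begin{equation}
 H=c_1c_2c_3\sum_{\rm cyclic}\Big(\xi_3(\eta_2-\eta_1)
 +\tfrac12t_{12}\big[(\xi_1-\xi_2)^2-(\eta_1-\eta_2)^2\big]\Big)\ ,\qquad
 t_{ij}:=\frac{d_{ij}}{c_k}=\frac{p_i+p_j}{p_i-p_j}\ .
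\label{eq:normal}
\end{equation}
Here $\{i,j,k\}=\{1,2,3\}$, $u_i=c_i\xi_i$ and $u_{jk}=c_i\eta_i$. The $p_i$ are distinct
and non-zero, and may depend on the triple of directions.

\begin{prop}
The four moves hold for (\ref{eq:gen}) if and only if $c_{ij}=c_i$ and (\ref{eq:normal})
holds for every triple of directions. If in addition $c_{ij}=c_{ji}$, then $\mcL_{ij}$ is
a multiple of the Lagrangian (\ref{eq:kdv}) plus an exact form
$\frac12g_i(u^2-u_j^2)-\frac12g_j(u^2-u_i^2)$. If also $b_{ij}=-d_{ij}$, the exact form
vanishes.
\end{prop}

\begin{pf}
Necessity is shown in \ref{app:unique}. Conversely, (\ref{eq:normal}) is a multiple of
the cube sum of (\ref{eq:kdv}) in rescaled variables. The criterion above is unaffected by
such rescalings, so the moves hold by Proposition~\ref{prop:surface}(ii).

If $c_{ij}=c_{ji}$, all $c_i$ are equal, and we scale them to $1$. The ratio
$p_i/p_j=(d_{ij}+1)/(d_{ij}-1)$ is then independent of the third direction, so one set of
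parameters gives $d_{ij}=s_{ij}$ throughout. Subtracting (\ref{eq:kdv}) leaves
$\frac12(a_{ij}u^2+g_{ij}u_i^2-g_{ji}u_j^2)$, where $g_{ij}=b_{ij}+d_{ij}$, and this has
zero cube sum. The coefficient of $u_{23}^2$ in that sum gives $g_{21}=g_{31}=:g_1$, and
the coefficient of $u_1^2$ gives $a_{23}=g_2-g_3$. The last two claims follow. \qed
\end{pf}

The conditions $c_{ij}=c_{ji}$ and $b_{ij}=-d_{ij}$ describe the case solved in
\cite{KN}, and in that case we recover their conclusion. They do not follow from the
moves. For distinct non-zero $c_i$, take
\begin{equation}
 \mcL_{ij}=-\tfrac12(c_i-c_j)u^2+u(c_iu_i-c_ju_j)
 -\frac{(c_iu_i-c_ju_j)^2}{2(c_i-c_j)}\ .
\label{eq:other}
\end{equation}
Using $(c_1u_1-c_2u_2)^2=(c_2u_1-c_1u_2)^2+(c_1^2-c_2^2)(u_1^2-u_2^2)$, its cube sum
becomes (\ref{eq:normal}), with
\[
 t_{ij}=\frac{c_ic_j}{c_k(c_i-c_j)}\ ,\qquad p_i=\frac1{c_j}+\frac1{c_k}-\frac1{c_i}\ .
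\]
All four moves therefore hold whenever these $p_i$ are non-zero, although
(\ref{eq:other}) is not a multiple of (\ref{eq:kdv}). We claim no novelty for
(\ref{eq:other}) as a classical Lagrangian; for quadratic 2-forms in general see
\cite{BS}.

\section{Discussion}
\label{sec:disc}

For the models of King and Nijhoff, quantum closure comes down to a translation of the
integration variables, supplied in both cases by the lattice equation. Three comments may
be added.

First, backward steps and loops in a time-path need no calculation, since they are
accounted for by unitarity. As (\ref{eq:twostep}) involves only two parameters at a time,
the proof applies unchanged to any number of time directions.

Second, formula (\ref{eq:stokes}) explains the integration variables chosen in moves (a)
and (c). A classical field is stationary at every site other than the feet of the boundary
edges, and these feet are exactly the sites which those two moves hold fixed.

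Third, like \cite{KN}, we compare surfaces only up to normalisation. A sum over surfaces
of the kind proposed there would require the constants $Z_\varepsilon(0)$ as well. For
boundaries with several peaks it would also have to allow for the dependence found in
section~\ref{sec:counter}.

\appendix

\section{Boundaries with One Peak}
\label{app:stair}

Let the two paths be $\bn_0,\dots,\bn_L$ and $\bn'_0,\dots,\bn'_L$, with
$\bn_0=\bn'_0=0$ and $\bn_L=\bn'_L$. Then $B$ has $2L$ sites. For real $k\ne\pm p_i$ the
plane waves
\[
 \chi_k(\bn)=\prod_i\Big(\frac{p_i+k}{p_i-k}\Big)^{n_i}
\]
solve (\ref{eq:kdv}) on $\mathbb Z^D$. The rational functions
$k\mapsto\chi_k(\bn_\ell)$ are linearly independent, because each step along the path
raises the order of one pole and lowers none. Hence there is an $(L+1)$-dimensional space
of solutions $\chi$ which restricts bijectively to the first path.

Any function $g(|\bn|)$ is also classical, with $h(\ell)=g(\ell)-g(\ell+2)$. Consider the
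pairs $(\chi,g)$ with $g$ supported on $\{2,\dots,L\}$, and put $\phi=\chi+g(|\bn|)$. These
pairs form a space of dimension $2L$. Let $R$ be the map $(\chi,g)\mapsto\phi|_B$, and let
$d=\dim\ker R$.

On $\ker R$, formula (\ref{eq:stokes}) reads, up to the orientation of the boundary,
\[
 \langle\phi,v\rangle_\sigma
 =\sum_{\ell=1}^{L-1}h(\ell-1)\big(v(\bn_\ell)-v(\bn'_\ell)\big)\ .
\]
If this vanishes for all $v$, then $h(0)=\dots=h(L-2)=0$. Since $g(0)=g(1)=0$, this gives
$g=0$, and then $\chi=0$. So $\ker R$ supplies $d$ independent linear functionals of the
boundary data.

If $u$ is stationary on $\sigma$, all these functionals annihilate $u|_B$, since
$\langle\phi,u\rangle_\sigma=\langle u,\phi\rangle_\sigma=0$ when $\phi|_B=0$. The data
admitting a stationary point on $\sigma$ thus form a space of dimension at most $2L-d$.
That space contains the image of $R$, which has dimension $2L-d$. The two spaces
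therefore coincide, for every $\sigma$.

\section{The Cube Sum of a General Lagrangian}
\label{app:unique}

Suppose that move (b) holds for (\ref{eq:gen}). Translating $u_1$ and $u_{23}$ by their
stationary values turns $H$ into a form in these two variables alone, so its Hessian has
rank at most $2$. (Rank $2$ is the classical consistency condition of \cite{BPS,BS}.) The
minor with rows $u_1,u_2$ and columns $u_{23},u_{31}$ equals $c_{31}c_{32}\ne0$. The rank
is thus exactly $2$, and the row space is spanned by the rows $u_1,u_2$, and equally by
the rows $u_{23},u_{31}$.

The latter two rows vanish in the column $u$, so $H$ does not depend on $u$. The
coefficient of $uu_1$ gives $c_{12}=c_{13}$, and in general $c_{ij}=c_i$.

In the variables $\xi,\eta$ the mixed terms of $H$ are now those shown in
(\ref{eq:normal}). The rows $\xi_1,\xi_2$ annihilate the vector $\xi=0$, $\eta=(1,1,1)$,
which therefore lies in the kernel of the Hessian. So does $\xi=(1,1,1)$, $\eta=0$, by
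the rows $\eta_1,\eta_2$. Hence $H$ depends only on the differences of the $\xi_i$ and of
the $\eta_i$. Such a form is determined by its off-diagonal coefficients, and these give
the expression for $H$ in (\ref{eq:normal}), with $t_{ij}=d_{ij}/c_k$.

It remains to parametrise the $t_{ij}$. In the variables $\xi_1,\xi_2,\eta_1,\eta_2$ the
Hessian of $H/c_1c_2c_3$ is
\[
 \begin{pmatrix}T&J\\J^T&-T\end{pmatrix},\qquad
 T=\begin{pmatrix}t_{12}+t_{31}&-t_{12}\\-t_{12}&t_{12}+t_{23}\end{pmatrix},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Rank $2$ requires $0=J^T+TJ^{-1}T=(1+\det T)J^T$, that is,
\begin{equation}
 t_{12}t_{23}+t_{23}t_{31}+t_{31}t_{12}=-1\ .
\label{eq:t}
\end{equation}
The form in $u_1,u_{23}$ found at the outset has rank $2$ and no cross term, so
$t_{12}+t_{31}\ne0$. The same holds cyclically. Then
$t_{12}^2-1=(t_{12}+t_{31})(t_{12}+t_{23})\ne0$, and the numbers
$\rho_{ij}=(t_{ij}+1)/(t_{ij}-1)$ are finite and different from $0$ and $1$. Equation
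(\ref{eq:t}) says that $\rho_{12}\rho_{23}\rho_{31}=1$. So $\rho_{ij}=p_i/p_j$ for some
distinct non-zero $p_i$, which completes (\ref{eq:normal}).

\begin{thebibliography}{99}

\bibitem{HJN} J.~Hietarinta, N.~Joshi and F.~W.~Nijhoff,
\emph{Discrete Systems and Integrability}, Cambridge University Press, 2016.

\bibitem{LN09} S.~B.~Lobb and F.~W.~Nijhoff,
Lagrangian multiforms and multidimensional consistency,
\emph{J. Phys. A} 42 (2009) 454013; arXiv:0903.4086.

\bibitem{LN18} S.~B.~Lobb and F.~W.~Nijhoff,
A variational principle for discrete integrable systems,
\emph{SIGMA} 14 (2018) 041; arXiv:1312.1440.

\bibitem{BPS} R.~Boll, M.~Petrera and Yu.~B.~Suris,
What is integrability of discrete variational systems?,
\emph{Proc. R. Soc. A} 470 (2014) 20130550; arXiv:1307.0523.

\bibitem{BS} A.~I.~Bobenko and Yu.~B.~Suris,
Discrete pluriharmonic functions as solutions of linear pluri-Lagrangian systems,
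\emph{Commun. Math. Phys.} 336 (2015) 199--215; arXiv:1403.2876.

\bibitem{KN} S.~D.~King and F.~W.~Nijhoff,
Quantum variational principle and quantum multiform structure: the case of quadratic
Lagrangians, arXiv:1702.08709 (2017); \emph{Nucl. Phys. B} 947 (2019) 114686.

\bibitem{King} S.~D.~King,
\emph{Lagrangian Multiform Structures, Discrete Systems and Quantisation},
PhD thesis, University of Leeds, 2017.

\bibitem{KY} T.~Kongkoom and S.~Yoo-Kong,
Quantum integrability: Lagrangian 1-form case, arXiv:2203.16914.

\bibitem{Yan} S.~Yanagida,
Cohomology and quantization of Lagrangian multiforms for the KdV hierarchy,
arXiv:2612.05987.

\bibitem{Bax} R.~J.~Baxter,
Solvable eight-vertex model on an arbitrary planar lattice,
\emph{Phil. Trans. R. Soc. A} 289 (1978) 315--346.

\bibitem{Kels} A.~P.~Kels,
Exactly solved models on planar graphs with vertices in $\mathbb Z^3$,
arXiv:1705.06528.

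\bibitem{FH} R.~P.~Feynman and A.~R.~Hibbs,
\emph{Quantum Mechanics and Path Integrals}, McGraw-Hill, 1965.

\bibitem{PG} V.~Pasquier and M.~Gaudin,
The periodic Toda chain and a matrix generalization of the Bessel function recursion
relations, \emph{J. Phys. A} 25 (1992) 5243--5252.

\bibitem{Ver} M.~Vermeeren,
Continuum limits of pluri-Lagrangian systems, arXiv:1706.06830.

\end{thebibliography}

\end{document}
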